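# Hara's theorem without a localization assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conserved current can violate Hara's theorem if its baryon matrix element has a $1/r^3$ tail. We show that in a local quantum field theory the square of the coefficient of this tail is bounded by a numerical constant times the product of two vacuum quantities. One is the weight of the Goldstone pole of the current. The other measures the continuum just above the pole of the baryon propagator. If the second is finite and the current creates no Goldstone boson, Hara's theorem holds. We assume neither a mass gap nor any rate of fall-off of the current, so massless hadrons are allowed.

---

According to Hara's theorem [1], the parity-violating amplitude of $\Sigma^+\to p\gamma$ vanishes in the SU(3) limit. Its assumptions have been debated since Kamal and Riazuddin [2] found a nonzero amplitude in the quark model (for a review see ref. [3]). It was argued in ref. [4] that current conservation is enough to prove it. Żenczykowski [5] showed that it is not, by exhibiting a conserved current with a $1/r^3$ tail whose transverse electric dipole survives at zero photon momentum. The reply [6] took absolute integrability of the current as the missing condition. In ref. [7] Żenczykowski observed that the axial current with massless pions realizes his example, and suggested that any violation must involve something similar. The quark model result has since been attributed to nonlocality [8].

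Thus the existing proofs assume either that the current is well localized or that there are no massless hadrons. The first assumption is very close to the conclusion. The second excludes the chiral limit. Below we show that neither is needed, and we bound the violation in terms of two-point functions.

Between spin-1/2 baryons of equal mass $m$, a conserved current has the matrix element

$$
\langle p'|J^\mu(0)|p\rangle=\bar u'\Big[F_V\gamma^\mu+F_M\,i\sigma^{\mu\nu}q_\nu+F_1\Big(\gamma^\mu-\frac{q^\mu q^\nu\gamma_\nu}{q^2}\Big)\gamma_5+F_3\,i\sigma^{\mu\nu}q_\nu\gamma_5\Big]u ,
\tag{1}
$$

where $q=p'-p$, $u^\dagger u=1$, and $\langle p'|p\rangle=(2\pi)^3\delta^3(\mathbf p'-\mathbf p)$. The form factors are matrices in flavour. As in ref. [5], we take them to be bounded for small spacelike $q$, and we assume that $F_1(q^2)$ has a limit $F_1(0)$.

CP invariance and the $s\leftrightarrow d$ symmetry remove the $\Sigma^+p$ element of $F_3$ [1,3]. What remains of Hara's theorem is the statement $F_1(0)=0$. For slow baryons the space part of Eq. (1) tends to

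$$
F_1(0)\,\big[\boldsymbol\sigma-(\boldsymbol\sigma\cdot\hat{\mathbf q})\,\hat{\mathbf q}\big].
\tag{2}
$$

This is the current of ref. [5], with the tail $-F_1(0)[\boldsymbol\sigma-3(\boldsymbol\sigma\cdot\hat{\mathbf r})\hat{\mathbf r}]/4\pi r^3$ in position space.

We write $J^\mu(h)=\int d^4x\,h(x)J^\mu(x)$ and $\tilde h(q)=\int d^4x\,e^{iqx}h(x)$. The framework is the following.

**(i)** The fields obey the Wightman axioms in four dimensions, with a unique vacuum $\Omega$. They also obey polynomial energy bounds [9]: for each field $\Phi$ there is a $k$ such that $\|\Phi(h)(1+H)^{-k}\|$ is bounded by a Schwartz seminorm of $h$. Products of smeared fields are then bounded on states of bounded energy, uniformly under translations of the factors.

**(ii)** The current $J^\mu$ is a hermitian, conserved, local vector field that carries no charge itself. That is, for $h,h'$ of compact support, the commutator of $J^\nu(h')$ with the spatial translates of $J^0(h)$ integrates to zero.

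**(iii)** The baryons are the lightest states of their sector. More precisely, there is a closed subspace $\mathcal H_B$, invariant under the Poincaré group and under $J^\mu$, on which the mass is at least $m>0$. The states of mass exactly $m$ in $\mathcal H_B$ are those of finitely many spin-1/2 particles, and $\Pi$ denotes the projection onto them. Each particle is created by a local two-component Fermi field, with $\Psi_\alpha(g)\Omega\in\mathcal H_B$. Here $\alpha$ labels flavour and spin.

The matrix $z_{\beta\alpha}(\mathbf p)=\langle p,\beta|\Psi_\alpha(0)|\Omega\rangle$ is normalized by $z(0)=1$. By covariance it is smooth and invertible for all $\mathbf p$.

The two-point functions have the Källén–Lehmann forms

$$
\langle\Omega|J^\mu(x)J^\nu(0)|\Omega\rangle=\int d\rho(s)\int\frac{d^3k}{(2\pi)^3\,2k^0}\,(k^\mu k^\nu-s\,g^{\mu\nu})\,e^{-ikx},\qquad k^2=s,
\tag{3}
$$

$$
\sum_\alpha\|\Psi_\alpha(g)\Omega\|^2=\int d\tau(M)\int\frac{d^3p}{(2\pi)^3}\,|\tilde g(p)|^2,\qquad p^2=M^2,
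\tag{4}
$$

with positive, polynomially bounded measures $\rho$ and $\tau$. Define

$$
\rho_0=\rho(\{0\}),\qquad L=\limsup_{\delta\to0^+}\frac{\tau\big((m,m+\delta]\big)}{\delta^2}.
\tag{5}
$$

The number $\rho_0$ is nonzero only if $J^\mu$ itself creates a Goldstone boson from the vacuum. For the electromagnetic current this would mean a superconducting vacuum. Other massless particles do not contribute to $\rho_0$. The condition $L<\infty$ is the regularity condition of Herbst [10,11] with exponent one. It concerns only the baryon propagator and makes no reference to the current. As we shall see, it is met by the massless-pion example of ref. [7], so by itself it does not exclude a tail.

**Theorem.** *There is a numerical constant $C$, the same for all theories satisfying (i)–(iii), such that if $L<\infty$ then every flavour element of $F_1$ obeys*

$$
|F_1(0)|^2\le C\,\rho_0\,L .
\tag{6}
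$$

*In particular, $F_1(0)=0$ if $\rho_0=0$ and $L<\infty$. It also vanishes if $L=0$, whatever the value of $\rho_0$.*

With a mass gap and an isolated baryon mass, both $\rho_0$ and $L$ vanish, and the usual form of Hara's theorem is recovered.

The closest rigorous results known to us are those of Swieca and of Buchholz and Fredenhagen [12,13], who used locality to control charges and the localization of particles with isolated mass shells. Without a gap, Buchholz [14] constrained long-range fields under the assumption that their fluctuations stay bounded. Here the fluctuations are estimated instead, by a relativistic version of the $f$-sum rule [15]. The test function we use is a wave packet of the two-wedge modes of Unruh [16].

The idea of the proof is to measure the tail with an operator that annihilates the vacuum and commutes, up to negligible terms, with a baryon field at the origin. The one-baryon contribution to its matrix element must then be cancelled by the continuum. The continuum is too weak to do this unless Eq. (6) holds.

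Let us first construct the operator. For $\operatorname{Im}y\ge0$ put

$$
a(y)=\exp\big[-(-iy)^{1/2}-(-iy)^{-1/2}\big],
\tag{7}
$$

with the principal branch. This function is analytic in the upper half-plane, and

$$|a(y)|\le\exp\big[-(|y|^{1/2}+|y|^{-1/2})/\sqrt2\,\big].$$

On the real axis it is a Schwartz function, all its derivatives vanish at $y=0$, and $a(-y)=\overline{a(y)}$. Closing the contour in the upper half-plane gives

$$\int dy\,a(y)e^{iky}=\int dy\,y\,a(y)e^{iky}=0\qquad(k\ge0).$$

With $x^\pm=x^0\pm x^1$ and $\mathbf x_\perp=(x^2,x^3)$, define

$$
h(x)=a(x^-)\,x^+a(x^+)\,\big[\theta(x^-)-\theta(x^+)\big]\,w(\mathbf x_\perp).
\tag{8}
$$

Here $\tilde w\ge0$ is smooth, nonzero, and supported in an annulus $0<\kappa\le|\mathbf q_\perp|\le\kappa'$ to be fixed below. Since $a$ is flat at the origin, $h$ is a Schwartz function. It has two further properties.

- It vanishes unless $x^+x^-<0$.
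- Its Fourier transform vanishes on the closed forward cone. Indeed, $q^\pm\ge0$ there and $qx=\frac12(q^+x^-+q^-x^+)-\mathbf q_\perp\cdot\mathbf x_\perp$. The term with $\theta(x^-)$ is killed by the $x^+$ integration, and the term with $\theta(x^+)$ by the $x^-$ integration.

For any test function we write $h_R(x)=R^{-1}h(x/R)$, so that $\tilde h_R(q)=R^3\tilde h(Rq)$. The second property and the spectrum condition give $J^1(h_R)\Omega=0$.

Now take $g=e^{-imx^0}g_0$, where $g_0\ge0$ is smooth, has compact support and has unit integral. Then $\tilde g(m,\mathbf 0)=1$ and $|\tilde g|\le1$. Let $|x^\pm|<d$ on the support of $g$. Multiply each factor $a(x^\pm/R)$ in $h_R$ by a smooth cutoff that is $0$ for $|x^\pm|\le d$ and $1$ for $|x^\pm|\ge2d$.

By the flatness of $a$, this changes $h_R$ in every Schwartz seminorm by $O(R^{-\infty})$, that is, by less than any inverse power of $R$. The support of the modified function is spacelike to that of $g$. Locality therefore gives

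$$
\|J^1(h_R)\Psi_\alpha(g)\Omega\|=O(R^{-\infty}).
\tag{9}
$$

Let $\Pi_R$ project onto one-baryon states with $|\mathbf p|\le\kappa/3R$. Fix a smooth $\xi\ge0$ supported in $|\mathbf p|\le\kappa/3$, with $\int d^3p\,\xi/(2\pi)^3=1$, and put

$$
\psi_R=R^{3/2}\int\frac{d^3p}{(2\pi)^3}\,\xi(R\mathbf p)\,|p,\beta\rangle .
$$

The norm of $\psi_R$ does not depend on $R$. We choose $\alpha$ and $\beta$ to describe the two baryons in question, both with spin up along the $x^1$ axis. Inserting $1=\Pi+(1-\Pi)$, we obtain from Eq. (9)

$$
T_1+T_2=O(R^{-\infty}),
\tag{10}
$$

where

$$
T_1=\langle\psi_R|J^1(h_R)\,\Pi\,\Psi_\alpha(g)\Omega\rangle,\qquad T_2=\langle\psi_R|J^1(h_R)(1-\Pi)\Psi_\alpha(g)\Omega\rangle .
$$

Consider $T_1$ first. Intermediate momenta above any small fixed value contribute $O(R^{-\infty})$. This follows from the energy bounds, because away from $\mathbf q=0$ the function $\tilde h_R$ is $O(R^{-\infty})$ in every Schwartz seminorm.

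For the remaining momenta the matrix element (1) is bounded. Rescale both momenta by $1/R$. The rescaled energy transfer $R(p'^0-p^0)$ tends to zero, $z$ and $\tilde g$ tend to $1$, and Eq. (1) tends to Eq. (2). For the chosen spins, the first component of the bracket in Eq. (2) equals $\mathbf q_\perp^2/\mathbf q^2$. Dominated convergence gives

$$
\lim_{R\to\infty}R^{3/2}T_1=I\,F_1(0),\qquad I=\int\frac{d^3q}{(2\pi)^3}\,\tilde h(0,\mathbf q)\,\frac{\mathbf q_\perp^2}{\mathbf q^2}.
\tag{11}
$$

To evaluate $I$, put $k=|\mathbf q_\perp|$ and use

$$
\int\frac{dq^1}{2\pi}\,\frac{k^2e^{-iq^1x^1}}{(q^1)^2+k^2}=\frac k2\,e^{-k|x^1|}.
$$

On the support of $h$ we have $|x^1|=\frac12(|x^+|+|x^-|)$, and $dx^0dx^1=\frac12dx^+dx^-$. Let $\ell(k)=\int_0^\infty dy\,a(y)e^{-ky/2}$. The quadrant $x^->0>x^+$ then contributes $\frac k2\,\ell\,\bar\ell'$, and the opposite quadrant contributes $\frac k2\,\bar\ell\,\ell'$. Hence

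$$
I=\int\frac{d^2q_\perp}{(2\pi)^2}\,\tilde w(\mathbf q_\perp)\,\frac k2\,\frac{d}{dk}|\ell(k)|^2 .
\tag{12}
$$

The Laplace transform $\ell$ is not identically zero, and it tends to zero at infinity. So the derivative in Eq. (12) has a fixed nonzero sign on some interval $[\kappa,\kappa']$. With this choice of annulus, $I\ne0$.

We turn to $T_2$. Put $K=H-m$, which is nonnegative on $\mathcal H_B$. The following consequence of current conservation is proved in the Appendix. If $b$ is any Schwartz function with $\tilde b(q)=0$ for $|\mathbf q_\perp|<\kappa$, then

$$
\limsup_{R\to\infty}R^{-1/2}\,\big\|K^{1/2}J^1(b_R)\,\Pi_R\big\|\le c(b)\sqrt{\rho_0},
\tag{13}
$$

where $c(b)$ does not depend on the theory.

With $W=[1+R^2(K^2+\mathbf P^2)]^2$, the Schwarz inequality gives

$$
|T_2|\le\big\|K^{1/2}WJ^1(\bar h_R)\psi_R\big\|\;\big\|K^{-1/2}W^{-1}(1-\Pi)\Psi_\alpha(g)\Omega\big\| .
\tag{14}
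$$

In the first factor, move $W$ to the right by means of $[RP_\mu,J^1(b_R)]=J^1((i\partial_\mu b)_R)$. This produces finitely many terms $J^1(b_R)W'\psi_R$, where $b$ is a derivative of $\bar h$ and $W'$ is a monomial in $RK$ and $R\mathbf P$. These monomials commute with $\Pi_R$. On its range $|R\mathbf P|\le\kappa/3$ and $RK\to0$. So Eq. (13) yields

$$
\limsup_{R\to\infty}R^{-1/2}\,\big\|K^{1/2}WJ^1(\bar h_R)\psi_R\big\|\le c_1\sqrt{\rho_0},
\tag{15}
$$

with a numerical constant $c_1$.

For the second factor we use Eq. (4). On states of mass $M=m+\delta$ we have

$$K\ge\delta,\qquad W^2\ge(1+R^2\delta^2)^2(1+R^2\mathbf p^2)^2.$$

The integral of $(1+R^2\mathbf p^2)^{-2}$ over $d^3p/(2\pi)^3$ is $1/8\pi R^3$.

Given $L'>L$, choose $\delta_0$ so that $\tau((m,m+\delta])\le L'\delta^2$ for $\delta\le\delta_0$. Masses above $m+\delta_0$ contribute $O(R^{-7})$ to the squared norm. The function $\delta^{-1}(1+R^2\delta^2)^{-2}$ is decreasing, so integration by parts bounds the contribution of the remaining masses by

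$$
\frac1{8\pi R^3}\int_0^\infty\frac{2L'\delta\,d\delta}{\delta\,(1+R^2\delta^2)^2}=\frac{L'}{16R^4}.
\tag{16}
$$

Letting $L'\to L$, we find from Eqs. (14)–(16) that $\limsup R^{3/2}|T_2|\le\frac14c_1\sqrt{\rho_0L}$. Together with Eqs. (10) and (11), this proves the theorem with $C=c_1^2/16I^2$. ∎

Eq. (6) may be read as an inequality form of the Goldberger–Treiman relation [17]. The following lowest-order calculation illustrates this and is not part of the proof. Couple a nucleon to a massless pion through $(g_A/f_\pi)\,\partial_\mu\pi\,\bar N\gamma^\mu\gamma_5N$. The conserved current

$$f_\pi\partial^\mu\pi+g_A\bar N\gamma^\mu\gamma_5N$$

has $F_1(0)=g_A$ and $\rho_0=f_\pi^2$. The field $\bar N$ emits a soft pion with an amplitude of modulus $g_A/f_\pi$ relative to the pole. Summing over the two spin components,

$$
\tau((m,m+\delta])\simeq2\,\frac{g_A^2}{f_\pi^2}\int_{|\mathbf k|<\delta}\frac{d^3k}{(2\pi)^3\,2|\mathbf k|}=\frac{g_A^2\,\delta^2}{4\pi^2f_\pi^2},
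\qquad\text{so that}\qquad |F_1(0)|^2=4\pi^2\rho_0L .
\tag{17}
$$

In this example the two sides of Eq. (6) are proportional for all $g_A$ and $f_\pi$, and the power $\delta^2$ in Eq. (5) is exactly the one that occurs.

The same power counting gives a finite $L$ for the baryon octet in the chiral limit. The electromagnetic current, however, creates no Goldstone boson there. With these inputs the theorem gives $F_1(0)=0$ although the whole pseudoscalar octet is massless.

The theorem also makes the suggestion of ref. [7] precise. Within (i)–(iii), and for finite $L$, the current of ref. [5] can occur only if that very current creates a Goldstone boson. A model with unbroken electric charge in which $F_1(0)\neq0$ must therefore either leave this framework, for instance by being nonlocal, or have a baryon propagator with $L=\infty$.

The result has limits. We have not excluded a tail when $L=\infty$, and we have not determined the best value of $C$. As in the original theorem, the photon is treated as an external probe and the baryons as exactly degenerate. We say nothing about SU(3) breaking, or about interchanging the limit $q^2\to0$ with an expansion in the Fermi constant.

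In conclusion, the localization of the current, which ref. [5] showed to be missing from proofs based on conservation alone, need not be postulated. For a baryon propagator with finite $L$, the absence of the offending tail follows from local commutativity, positivity of the energy, and the absence of a Goldstone boson of electric charge.

## APPENDIX

The proof of Eq. (13) has two parts. We first show that spatial averages of local operators take their vacuum values between baryon states. We then apply this to the double commutator of the $f$-sum rule.

Fix any Lorentz frame, and let $\Pi^\Lambda$ project onto one-baryon states with $|\mathbf p|\le\Lambda$ in that frame. Let $O$ be a polynomial in currents smeared with test functions of compact support. We allow its factors to be integrated over bounded sets of translations. For a Schwartz function $G$ put

$$
O_R=R^{-3}\int d^3x\,G(\mathbf x/R)\,\big[O(0,\mathbf x)-\langle\Omega|O\Omega\rangle\big].
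$$

We claim that

$$
\|\Pi^\Lambda O_R\Pi^\Lambda\|\to0\qquad(R\to\infty).
\tag{A1}
$$

Let $\psi,\psi'$ be unit vectors in the range of $\Pi^\Lambda$. By density, we may take the wave function $\psi(\mathbf p)$ to be smooth. Choose a smooth $\tilde v$ of compact support with $0\le\tilde v\le1$. Let it equal $1$ on the part $|\mathbf p|\le\Lambda$ of the mass shell and vanish for masses above $m+\delta$. Let $\eta_\alpha(\mathbf y)$ have the Fourier transform $z(\mathbf p)^{-1}\psi(\mathbf p)$, and put

$$
B=\sum_\alpha\int d^3y\,\eta_\alpha(\mathbf y)\,\Psi_\alpha(v)(0,\mathbf y).
$$

Then $\Pi B\Omega=\psi$ and $\|\eta\|_2\le c$. By Eq. (4),

$$\|\psi-B\Omega\|\le c\,\tau((m,m+\delta])^{1/2}.$$

The constants $c$ are independent of $\psi$ and $\delta$. Now write

$$
\langle\psi'|O_R\psi\rangle=\langle B^\dagger\psi'|O_R\Omega\rangle+\langle\psi'|[O_R,B]\Omega\rangle+\langle O_R^\dagger\psi'|\psi-B\Omega\rangle .
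\tag{A2}
$$

By locality and the energy bounds, the anticommutators of the operators $\Psi_\alpha(v)$ with their adjoints decrease rapidly with spatial separation on states of bounded energy. So do their commutators with $O$. We treat the three terms of Eq. (A2) in turn.

- In the first, $\|B^\dagger\psi'\|^2\le\langle\psi'|\{B,B^\dagger\}\psi'\rangle\le c_v\|\eta\|_2^2$. Moreover $\|O_R\Omega\|\to0$ by the spectral theorem, since Lorentz invariance leaves $\Omega$ as the only state with $\mathbf P=0$.
- The second is at most $c_vR^{-3}\|G(\cdot/R)\|_2\|\eta\|_2=O(R^{-3/2})$.
- The third is at most $c\,\tau((m,m+\delta])^{1/2}$, since $\|O_R^\dagger\Pi^\Lambda\|$ is bounded in $R$.

All three estimates are uniform in $\psi$ and $\psi'$. Letting $R\to\infty$ and then $\delta\to0$ proves Eq. (A1).

We now smooth the current. Fix a real, smooth $\varphi$ of compact support, with unit integral and vanishing first and second moments. For $T>0$ put

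$$
\mathcal J^\mu(x)=\int d^4y\,\varphi(y)\,J^\mu(x+Ty).
$$

This current is conserved and satisfies (ii).

Dividing spacetime into unit cells, the energy bounds give $\|(1+H)J^\mu(b_R)\Pi_R\|\le cR^3$, uniformly for $b$ in a bounded set of Schwartz space. By Taylor's formula,

$$\mathcal J^\mu(b_R)-J^\mu(b_R)=R^{-3}J^\mu(b'_R),$$

where $b'$ stays in such a set. At fixed $T$, replacing $J$ by $\mathcal J$ therefore changes the norm in Eq. (13) by $O(1)$, which is negligible.

Next, $\mathcal J^1$ is a linear combination of $n_+\cdot\mathcal J$ and $n_-\cdot\mathcal J$, where $n_\pm=(\sqrt2,\pm1,0,0)$. It suffices to estimate each of these, and we pass to the frame whose time axis is $n_\pm$. In that frame the operator to be estimated is $\mathcal J^0$, and $K=U\cdot P-m$ with $U=(\sqrt2,\mp1,0,0)$. Transverse momenta are unchanged, and $\Pi_R\le\Pi^{2m}$ for large $R$.

Let $f$ be a real Schwartz function on $\mathbb R^3$ whose Fourier transform vanishes for $|\mathbf k_\perp|<\kappa$. Put $f_R(\mathbf x)=f(\mathbf x/R)$ and

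$$
A=\int d^3x\,f_R(\mathbf x)\,\mathcal J^0(0,\mathbf x),\qquad D=[A,[K,A]].
$$

Current conservation gives $i[K,A]=\int d^3y\,\partial_if_R\,Y^i$, with $Y^i=U^0\mathcal J^i-U^i\mathcal J^0$. Therefore

$$
D=-i\int d^3x\,d^3y\,\big[f_R(\mathbf x)-f_R(\mathbf y)\big]\,\partial_if_R(\mathbf y)\,\big[\mathcal J^0(0,\mathbf x),Y^i(0,\mathbf y)\big].
\tag{A3}
$$

The subtracted term vanishes by (ii). By locality, $|\mathbf x-\mathbf y|$ is bounded in Eq. (A3), so the difference of the $f_R$ equals $(\mathbf x-\mathbf y)\cdot\nabla f_R(\mathbf y)+O(R^{-2})$. Since $\int|\nabla f_R|=O(R^2)$, on states of bounded energy we obtain

$$
D=R^{-2}\int d^3y\,(\partial_if\,\partial_lf)(\mathbf y/R)\,O^{il}(0,\mathbf y)+O(1),\qquad O^{il}=-i\int d^3x\,x^l\,[\mathcal J^0(0,\mathbf x),Y^i(0)].
\tag{A4}
$$

This has two consequences. First, for $R\geq1$,

$$\|\Pi_RD\Pi_R\|\le c_TR\,|f|^2$$

for some Schwartz seminorm $|f|$. Second, by Eq. (A1),

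$$\|\Pi_RD\Pi_R\|\le\langle\Omega|D\Omega\rangle+o(R).$$

The vacuum value is $2\langle A\Omega|U\cdot P\,A\Omega\rangle$. Eq. (3) and the inequality $U\cdot k\le3k^0$ give

$$
\langle\Omega|D\Omega\rangle=\int d\rho(s)\int\frac{d^3k}{(2\pi)^3}\,\frac{U\cdot k}{k^0}\,\mathbf k^2\,|\tilde f_R(\mathbf k)|^2\,|\tilde\varphi(Tk)|^2\le3R\,\rho_T\,\|\nabla f\|_2^2,
\tag{A5}
$$

where $\rho_T=\int d\rho(s)\,\sup_{k^2=s}|\tilde\varphi(Tk)|^2$. By dominated convergence,

$$\lim_{T\to\infty}\rho_T\le\rho_0\sup|\tilde\varphi|^2.$$

It remains to pass from $D$ to the norm we need. The baryons in the range of $\Pi_R$ are not exact ground states of $K$, but the recoil compensates for this. Put

$$X=\Pi_RAKA\Pi_R,\qquad N=\Pi_RA^2\Pi_R,\qquad e_R=\frac{\kappa^2}{18mR^2}.$$

On the range of $\Pi_R$ we have $0\le K\le e_R$. The range of $A\Pi_R$ lies in $\mathcal H_B$ and has $|\mathbf P_\perp|\ge2\kappa/3R$. On that range, by (iii),

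$$K\ge\sqrt{m^2+\mathbf P_\perp^2}-m\ge2e_R$$

for large $R$. Thus $X\ge2e_RN\ge0$. Since $\Pi_RD\Pi_R=2X-NK-KN$, we find

$$
2\|X\|\le\|\Pi_RD\Pi_R\|+2e_R\|N\|\le\|\Pi_RD\Pi_R\|+\|X\| .
$$

As $\|X\|=\|K^{1/2}A\Pi_R\|^2$, Eq. (A5) gives

$$
\limsup_{R\to\infty}R^{-1}\|K^{1/2}A\Pi_R\|^2\le3\rho_T\|\nabla f\|_2^2 .
\tag{A6}
$$

Finally, let $b$ be as in Eq. (13). Its real and imaginary parts satisfy the same support condition, so we may take $b$ real. Then $\mathcal J^0(b_R)$ is the integral over $t$ of the operators $A$ built from $f=b(t,\cdot)$ and translated in time by $Rt$. Translations commute with $K$ and $\Pi_R$, so they do not change the norm in Eq. (A6). The uniform bound following Eq. (A4) allows us to take the upper limit under the $t$ integral. Hence

$$
\limsup_{R\to\infty}R^{-1/2}\|K^{1/2}\mathcal J^0(b_R)\Pi_R\|\le\sqrt{3\rho_T}\int dt\,\|\nabla b(t,\cdot)\|_2 .
\tag{A7}
$$

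Adding the contributions of the two frames and letting $T\to\infty$, we obtain Eq. (13), with a constant that depends only on $b$ and the fixed function $\varphi$.
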